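\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\n}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\del}{\partial}

\title{Density-metric unimodular gravity: sharp symmetry bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, in every dimension $N\ge3$ and every signature, the largest number of Killing vectors of a density-metric (Weyl) geometry whose connection does not locally preserve a metric of the conformal class. In Lorentzian signature it is $\frac12(N-1)(N-2)+3$, and for $N\ne3,5$ only Schr\"odinger space-times attain it. For four-dimensional vacuum solutions the number is five, and exactly two local geometries attain it. Hence six Killing vectors, but not five, force a vacuum to be an Einstein space.
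\end{abstract}

\section{Introduction}
In unimodular gravity the determinant of the metric is not varied. Abbassi and Abbassi \cite{AA1,AA2} made this restriction covariant by taking as the gravitational field a symmetric tensor density $\g_{\mu\nu}$. We work on a smooth connected manifold of dimension $N\ge3$ and signature $(p,q)$, $p\le q$. The density has weight $-2/N$, and the assumptions are
\begin{equation}\label{a1}
|\g|=1,\qquad \Gamma^\rho_{\mu\nu}=\Gamma^\rho_{\nu\mu},\qquad \nabla_\rho\g_{\mu\nu}=0 .
\end{equation}
They leave the trace $\Gamma^\rho_{\rho\mu}$ free. Choose an ordinary metric $g$ with $\g=|g|^{-1/N}g$, which we call a gauge, and let $D$ be its Levi-Civita connection. With $A_\mu=\frac1N(\Gamma^\rho_{\rho\mu}-\del_\mu\ln\sqrt{|g|})$, eq.~(\ref{a1}) gives
\begin{equation}\label{a2}
\nabla_XY=D_XY+A(X)Y+A(Y)X-g(X,Y)A^\sharp .
\end{equation}
A change of gauge is $g\to e^{2\phi}g$, $A\to A-d\phi$. Thus (\ref{a1}) is the geometry of Weyl \cite{W}. The two-form $F=dA$ is gauge independent, and $NF$ is the tensor $\hat R$ of \cite{AA2}. The geometry is called \emph{closed} if $F\equiv0$. This happens exactly when $\nabla$ is locally the Levi-Civita connection of some gauge.

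We fix the sign of the curvature so that spheres have positive Ricci tensor. If $\Ric$ is the Ricci tensor of $D$ and $R_{\mu\nu}$ that of $\nabla$, then
\begin{equation}\label{a3}
R_{(\mu\nu)}=\Ric_{\mu\nu}-(N-2)\big(D_{(\mu}A_{\nu)}-A_\mu A_\nu\big)-\big(D\!\cdot\!A+(N-2)|A|^2\big)g_{\mu\nu}.
\end{equation}
For $N=4$ and Lorentzian signature, the vacuum equations obtained from the action $\int R^2d^4x$, with $R=\g^{\mu\nu}R_{\mu\nu}$, are
\begin{equation}\label{a4}
\nabla_\lambda R=0,\qquad R_{(\mu\nu)}-\tfrac14\g_{\mu\nu}R=0 .
\end{equation}
Only the symmetric part of $R_{\mu\nu}$ enters, because $\delta\g^{\mu\nu}$ is symmetric, and this is how we read the bracket printed in \cite{AA2}. The antisymmetric part is a multiple of $F$. In any dimension, a geometry with $R_{(\mu\nu)}$ proportional to $g_{\mu\nu}$ is called Einstein--Weyl.

It was argued in \cite{AA2} that $N(N+1)/2$ Killing vectors force $F=0$, and the maximally symmetric vacua were then studied. This leaves open how much symmetry is really needed, with or without the field equations.

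Such gap problems have been solved for conformal structures by Kruglikov and The \cite{KT} and Doubrov and The \cite{DT}, and for Levi-Civita connections by Kruglikov and Matveev \cite{KM}. These results do not decide our question, since a non-closed geometry may be conformally flat. The closest work known to us is that of Dikarev, Galaev and Schneider \cite{DGS}. They classify the non-closed Lorentzian geometries with \emph{recurrent} curvature, and for $N\ge4$ the most symmetric of these has $\binom{N-1}2+2$ Killing vectors. Positive definite Einstein--Weyl spaces with large groups are treated in \cite{MPPS,B}. Non-closed Lorentzian solutions of $R_{(\mu\nu)}=0$ appear in \cite{CD} for $N=3$ and, with null $F$, in \cite{MOP} for $N=4$.

Here we make no assumption on the curvature. Put
\[
b_N=\binom{N-1}2,\qquad c_N=\binom{N-2}2,\qquad\text{so that}\quad N+c_N=b_N+2 .
\]
We prove three results.

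\medskip\noindent
1) \emph{The largest number of Killing vectors of a non-closed geometry is}
\begin{equation}\label{main}
b_N+2+\min(p,2),
\end{equation}
\emph{except in the definite signatures with $N=3,5$, where it is $b_N+3$.}

\medskip\noindent
2) \emph{Let $p=1$ and $N\ne3,5$. A geometry with $b_N+3$ Killing vectors is, near each point of a dense open subset of $\{F\ne0\}$, equivalent to}
\begin{equation}\label{sch}
g=\frac1{z^2}\Big(2\,du\,dv+\frac{\mu}{z^2}du^2+dz^2+\sum_{i=1}^{N-3}dx_i^2\Big),\qquad A=\frac{du}{z^2},
\end{equation}
\emph{for a unique real $\mu$. It is Einstein--Weyl exactly when $\mu=(N-2)/(N+1)$.}

\medskip\noindent
3) \emph{A non-closed solution of (\ref{a4}) has at most five Killing vectors. One with five is, in the same local sense, one of the two solutions}
\begin{equation}\label{vac}
g=2\,du\,dv+2\kappa v^2du^2+g_\kappa,\qquad A=\kappa v\,du,\qquad \kappa=\pm1,
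\end{equation}
\emph{where $g_\kappa$ is a positive definite surface metric of constant curvature $\kappa$.}

\medskip
The metric in (\ref{sch}) is well known. It is the Schr\"odinger metric of \cite{Sch}, which is Defrise's metric for $N=4$ \cite{ES} and anti-de Sitter space for $\mu=0$. What we establish is the extremal property of the pair $(g,A)$. As in \cite{KT,DT}, we start from the fact that the isotropy annihilates a curvature tensor, in our case $F$. That estimate alone is too large. The next section supplies the further restriction which makes it exact.

\section{Killing Vectors}
As in \cite{AA2}, a Killing vector is a field $\xi$ preserving both $\g$ and $\nabla$. In a gauge this means
\begin{equation}\label{b1}
\mathcal L_\xi g=2f_\xi g,\qquad \mathcal L_\xi A=-df_\xi
\end{equation}
for some function $f_\xi$. Let $\s$ be the Lie algebra of these fields. ``Invariant'' will mean invariant under $\s$.

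We call a point $x$ \emph{regular} if $F(x)\neq0$ and the orbits of $\s$ have constant dimension near $x$. Regular points are open and dense in $\{F\ne0\}$. Fix one, let $V$ be its tangent space, and let $\h\subset\s$ consist of the fields vanishing at $x$. A field preserving a connection is determined by its value and first derivative at one point. So $\xi\mapsto-\nabla\xi(x)$ identifies $\h$ with a subalgebra of $\R\,\mathrm{id}\oplus\so(V)$ which annihilates $F$, and
\begin{equation}\label{b2}
\dim\s\le N+\dim\h ,
\end{equation}
with equality exactly when the orbit is open. In that case $V=\s/\h$ as $\h$-modules, and each tensor at $x$ annihilated by $\h$ extends to a unique invariant field near $x$.

Define $\sigma_\xi=-\frac1N\nabla_\mu\xi^\mu=-f_\xi-A(\xi)$. Eq.~(\ref{b1}) gives $d\sigma_\xi=F(\xi,\cdot)$. Since $\xi$ preserves $\nabla$, we also have $\sigma_{[\xi,\eta]}=\xi(\sigma_\eta)$. Evaluation at $x$ therefore gives a linear form $\sigma$ on $\s$ with
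\begin{equation}\label{b3}
\sigma([\xi,\eta])=F(\eta,\xi),\qquad \sigma|_\h=\tfrac1N\tr_V .
\end{equation}
A \emph{character} of $\s$ is a linear form vanishing on $[\s,\s]$. The trace of the adjoint action on any ideal is an example. We need three facts.

\medskip\noindent
(a) \emph{If the orbit is not open, $\h$ annihilates a nonzero covector.}

By the Frobenius theorem there is an invariant function $u$ near $x$ with $du\ne0$. Take $du$.

\medskip\noindent
(b) \emph{If the orbit is open and some character $\chi$ of $\s$ agrees with $\sigma$ on $\h$, then again $\h$ annihilates a nonzero covector.}

The form $B=\sigma-\chi$ descends to $\s/\h=V$, and $B([\xi,\eta])=F(\eta,\xi)$ by (\ref{b3}). This vanishes for $\xi\in\h$, so $\h$ annihilates $B$. It does not vanish for all $\xi,\eta$, so $B\ne0$.

\medskip\noindent
(c) \emph{If the isotropy is trace free at all points near $x$, there is a local gauge in which $g$ and $A$ are invariant.}

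Lift $\s$ to the ray bundle whose sections are the gauges. The isotropy acts trivially on the fibres, so the lifted orbits project locally diffeomorphically onto the orbits. Choose a section over a transversal to the orbits. The lifted orbits through it sweep out an invariant section $g$. Then $f_\xi=0$, and $A$ is invariant by (\ref{b1}). For an open orbit this gauge is unique up to a constant factor, and $A(x)\neq0$, since otherwise $A$ and $F$ would vanish near $x$.

\section{Submaximal Symmetry}
Regard $F(x)$ as an element of $\so(V)$. It can be nilpotent only if $p\ge1$. We claim the following bounds at a regular point:
\begin{align}
\text{I}\quad& F\text{ not nilpotent} && \dim\h\le c_N, \label{c1}\\
\text{II}\quad& F\text{ nilpotent},\ p=1 && \dim\h\le c_N+1, \label{c2}\\
\text{III}\quad& F\text{ nilpotent},\ p\ge2 && \dim\h\le c_N+2. \label{c3}
\end{align}
In (\ref{c1}), $c_N$ is to be replaced by $c_N+1$ if $N=3$, $N=5$ or the signature is $(2,2)$. Together with (\ref{b2}) these give the upper bound in result 1. Below, $v\wedge w$ denotes the map $X\mapsto g(w,X)v-g(v,X)w$.

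\begin{itemize}
\item[I.] {\bf $F$ not nilpotent}

If $s\,\mathrm{id}+X$, with $X\in\so(V)$, annihilates the two-form $F$, then $[X,F]=2sF$. For $s\ne0$ this makes $F$ nilpotent. Hence $\h\subset\so(V)$. By (a), or by (b) with $\chi=0$, the algebra $\h$ annihilates a vector $B\ne0$.

Split the complexification of $V$ as $V_0\oplus W\oplus W^*$. Here $V_0$ is the generalized kernel of $F$, and $W$ is the sum of the generalized eigenspaces for one eigenvalue from each nonzero opposite pair. Let $m=\dim V_0$ and $k=\dim W\ge1$, so that $N=m+2k$. The complexification of $\h$ lies in $\so(m)\oplus\mathfrak{gl}(k)$, whose dimension is
\[
\binom m2+k^2=c_N+1+(k-1)(4-k-2m).
\]
Annihilating $B$ imposes at least $k$ conditions if $B\notin V_0$, and $m-1$ conditions if $B\in V_0$.

For $k=1$ this gives $\dim\h\le c_N$, or $c_N+1$ if $N=3$. For $k\ge2$ and $m\ge1$ the displayed dimension is already at most $c_N$, unless $N=5$, where it is $c_N+1$. For $m=0$ we get $\dim\h\le c_N+(k-1)(3-k)$, which exceeds $c_N$ only for $N=4$, and then by one.

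It remains to treat $N=4$, $p\le1$ with $F$ invertible. For $p=0$, $\h$ annihilates the independent vectors $B$ and $FB$, so $\dim\h\le1=c_4$. For $p=1$ the centralizer of $F$ in $\so(1,3)\cong\mathfrak{sl}_2(\mathbb C)$ has real dimension two. It contains $F$, which does not annihilate $B$, so again $\dim\h\le1$.

\item[II.] {\bf $F$ nilpotent, $p=1$}

Now $F$ is null, that is, a multiple of $\ell\wedge e$ with $\ell$ null and $e$ a unit vector orthogonal to it. Choose a null vector $n\perp e$ with $g(\ell,n)=1$, and put $Y=\langle\ell,e,n\rangle^\perp$. The annihilator of $F$ preserves the flag $\langle\ell\rangle\subset\langle\ell,e\rangle$. It is
\[
\fa=(\R E\oplus\so(Y))\ltimes\n,\qquad \n=\ell\wedge\ell^\perp ,
\]
where $E$ acts by $3$ on $\ell$, by $1$ on $e$ and $Y$, and by $-1$ on $n$. The algebra $\n$ is abelian of dimension $N-2$, $E$ acts on it by $2$, and $\dim\fa=c_N+2$.

Let $X\in\h$ have $E$-component $s$. Since $\tr E=N$, we have $\sigma(X)=s$. On $\n$, $X$ acts as $2s$ plus a map which is skew for a positive definite form. On $\fa/\n$ it acts by such a skew map. Adding the traces on $V$, $\h\cap\n$ and $\h/(\h\cap\n)$, we find for an open orbit
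\[
\tr_\s\ad X=\big(N+2\dim(\h\cap\n)\big)\sigma(X).
\]
So (a) or (b) applies, and $\h$ annihilates a nonzero covector. But the eigenvalues of $X$ on $V$ have real parts $3s$, $s$ and $-s$. Hence $s=0$, and
\begin{equation}\label{c4}
\h\subset\so(Y)\ltimes\n ,
\end{equation}
which proves (\ref{c2}).

\item[III.] {\bf $F$ nilpotent, $p\ge2$}

In $\so(N,\mathbb C)$ the nilpotent elements of rank two and square zero have adjoint orbits of dimension $2N-6$. All other nonzero nilpotent orbits have dimension at least $2N-4$ \cite{CM}. For the latter the centralizer has dimension at most $c_N+1$, and (\ref{c3}) follows.

So let $F=p_1\wedge p_2$, where $P=\langle p_1,p_2\rangle$ is totally null. Write $V=P\oplus Y\oplus Q$, with $Q$ a totally null plane dual to $P$ and $Y=(P\oplus Q)^\perp$. The annihilator of $F$ is
\[
\fa=(\R E\oplus\mathfrak{sl}(P)\oplus\so(Y))\ltimes\n,\qquad \n=(P\wedge Y)\oplus(P\wedge P),
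\]
of dimension $c_N+4$. Now $E$ acts by $2,1,0$ on $P,Y,Q$, and by $1,2$ on the two summands of $\n$. Again $\sigma(X)$ is the $E$-component of $X\in\h$.

For every covector $B\ne0$ we have $\dim(\fa\cdot B)\ge2$. To see this, apply $P\wedge Y$ if $B$ vanishes on $P$ but not on $Y$, and apply $\mathfrak{sl}(P)$ otherwise.

Suppose that (\ref{c3}) fails, so that $\h$ has codimension at most one in $\fa$. Then $\h$ annihilates no nonzero covector, and the orbit is open by (a). We contradict (b) by producing a character.

First assume that $\h$ contains some $E'\in E+\n$. The eigenvalues of $\ad E'$ on $\s$ are $0,1,2$, so its generalized eigenspace $\s_2$ for the eigenvalue $2$ is an ideal. As an $\h$-module, $\s_2$ has the submodule $\h\cap(P\wedge P)$, with quotient $P$. The trace of $X\in\h$ on $\s_2$ is thus $4\sigma(X)$ or $6\sigma(X)$, according as this submodule is zero or not.

Otherwise $\h\cap(\R E+\n)\subset\n$. By the codimension, $\n\subset\h$ and $\fa=\h\oplus\R E$. Since $[\fa,E]\subset\n$, the algebra $\h$ acts trivially on $\fa/\h$. For $X\in\h$ this gives
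\[
\tr_\s\ad X=\tr_VX+\tr_\fa\ad X=(N+2N-6)\,\sigma(X).
\]
In both cases a multiple of the trace is the required character, and (\ref{c3}) is proved.
\end{itemize}

We now show that the bounds are attained.

For $p=0$ take $g=z^{-2}(dx^2+dz^2)+g_{\R^{N-2}}$ and $A=dx/z$. The fields $\del_x$, $x\del_x+z\del_z$ and the Euclidean motions of $\R^{N-2}$ give $b_N+2$ Killing vectors. For $N=3,5$ take the round sphere with $A$ the Hopf one-form. It is preserved by $\mathfrak u(2)$ or $\mathfrak u(3)$, of dimension $4=b_3+3$ or $9=b_5+3$.

For $p=1$, both $g$ and $A$ in (\ref{sch}) are preserved by
\begin{gather*}
\del_u,\quad \del_v,\quad \del_i,\quad u\del_i-x_i\del_v,\quad x_i\del_j-x_j\del_i,\quad 2u\del_u+x_i\del_i+z\del_z,\\
u^2\del_u+u(x_i\del_i+z\del_z)-\tfrac12(x_ix_i+z^2)\del_v .
\end{gather*}
These are $4+2(N-3)+\binom{N-3}2=b_N+3$ fields.

For $p\ge2$ take, with suitable signs $\varepsilon_i$,
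\[
g=2\,du_1dv_1+2\,du_2dv_2+\sum_{i=1}^{N-4}\varepsilon_idx_i^2,\qquad A=u_1du_2-u_2du_1 .
\]
Eq.~(\ref{b1}) is satisfied by
\[
\del_{v_a},\quad u_1\del_{v_2}-u_2\del_{v_1},\quad \del_i,\quad u_a\del_i-\varepsilon_ix_i\del_{v_a},\quad 2v_a\del_{v_a}+x_i\del_i .
\]
It is also satisfied by the linear isometries of the $x_i$, and by $\mathfrak{sl}_2(\R)$ acting on the $u_a$ and dually on the $v_a$. These are $7+3(N-4)+\binom{N-4}2=b_N+4$ fields.

In all the examples $dA\ne0$. This completes the proof of result 1.

\section{Extremal Space-Times}
Let $p=1$ and $\dim\s=b_N+3$. For $N\ne3,5$, (\ref{c1}) shows that $F$ is null at a regular point. For $N=3,5$ the argument below applies if this is assumed.

By (\ref{b2}) and (\ref{c4}) the orbit is open and $\h=\so(Y)\ltimes\n$. Use the invariant gauge (c). The nonzero vector $A^\sharp$ is annihilated by $\n$, so we may take $\ell=A^\sharp$. After a constant rescaling of $g$, which fixes the gauge completely, there are frames $(\ell,e,y_i,n)$ with dual coframes $(\nu,\epsilon,\theta^i,\lambda)$ such that
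\begin{equation}\label{d1}
g=2\lambda\nu+\epsilon^2+\theta^i\theta^i,\qquad A=\lambda,\qquad d\lambda=2\epsilon\wedge\lambda .
\end{equation}
We work on the bundle of these frames. Its structure algebra is $\h$, and $\s$ has open orbits on it. The components of invariant tensors are therefore locally constant.

In an irreducible $\so(V)$-module, the vectors annihilated by $\n$ are those of highest boost weight. So the symmetric part of $DA$ is a combination of $g$ and $\lambda^2$. The term in $g$ is absent because $A$ is null. Thus, with $\beta=\epsilon+\alpha\lambda$ and $\alpha$ constant,
\begin{equation}\label{d2}
\begin{aligned}
D\ell&=\beta\,\ell-\lambda\,e, & De&=\pi\,\ell+\rho^iy_i+\lambda\,n,\\
Dy_i&=\pi_i\,\ell-\rho^ie+\omega^j{}_iy_j,\qquad & Dn&=-\beta\,n-\pi\,e-\pi_iy_i ,
\end{aligned}
\end{equation}
for some one-forms $\pi,\pi_i,\rho^i,\omega^j{}_i$. For the same reason the curvature of $g$ is a term of constant curvature $K$ plus
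\[
T=(\lambda\wedge S_0)\otimes(\ell\wedge e)+(\lambda\wedge S_i)\otimes(\ell\wedge y_i).
\]
Invariance under $\so(Y)$ gives $S_0=s'\epsilon+t_i\theta^i$ and $S_i=t_i\epsilon+s\theta^i$, with constant coefficients and with $t_i=0$ unless $N=4$.

Since $T\ell=0$, differentiating the first equation of (\ref{d2}) gives
\[
(d\beta+\lambda\wedge\pi)\,\ell-(\epsilon\wedge\lambda)\,e+(\lambda\wedge\rho^i)\,y_i
=K(\nu\,\ell+\epsilon\,e+\theta^iy_i)\wedge\lambda .
\]
Hence $K=-1$ and $\rho^i=\theta^i+w_i\lambda$ for some $w_i$. The absence of torsion gives
\[
d\epsilon=\lambda\wedge(\nu-\pi+w_i\theta^i),\qquad
d\theta^i+\omega^i{}_j\wedge\theta^j=\epsilon\wedge\rho^i-\lambda\wedge\pi_i .
\]
The $\ell$-component above now reads $\lambda\wedge(w_i\theta^i-2\alpha\epsilon)=0$. So $w_i=0$ and $\alpha=0$. In particular $D_{(\mu}A_{\nu)}=0$.

The Bianchi identity says that $T$ is covariantly closed. Modulo $\lambda$, this means
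\[
dS_0+3\epsilon\wedge S_0-\theta^i\wedge S_i\equiv0,\qquad
dS_i+\omega^i{}_j\wedge S_j+3\epsilon\wedge S_i+\theta^i\wedge S_0\equiv0 .
\]
The first relation is $5t_i\,\epsilon\wedge\theta^i\equiv0$. The second then becomes $(4s-s')\,\epsilon\wedge\theta^i\equiv0$. Thus $t_i=0$ and $s'=4s$, which for $N=3$ we take as the definition of $s$. It follows that
\begin{equation}\label{d3}
\Ric=-(N-1)g+(N+1)s\,A\otimes A .
\end{equation}

The forms $\lambda,\nu,\epsilon,\theta^i,\pi,\pi_i,\omega^i{}_j$ $(i<j)$ are a coframe on the bundle. The torsion and curvature equations now express their differentials with constant coefficients depending only on $s$. Two coframes with the same constant structure functions are locally equivalent \cite{O}. Such an equivalence preserves the fibres $\lambda=\nu=\epsilon=\theta^i=0$, so by (\ref{d1}) it descends to a map preserving $g$ and $A$. Hence $s$ determines the local geometry.

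All of this applies to (\ref{sch}), with $\epsilon=-dz/z$. A metric $z^{-2}(2\,du\,dv+H(z)du^2+dz^2+dx_idx_i)$ has
\[
\Ric=-(N-1)g-\tfrac12\big(H''-(N-2)H'/z\big)du^2 .
\]
For $H=\mu z^{-2}$, comparison with (\ref{d3}) gives $s=-\mu$. So every value of the invariant $s$ occurs exactly once in (\ref{sch}). Finally (\ref{a3}) yields
\begin{equation}\label{d4}
R_{(\mu\nu)}=-(N-1)g_{\mu\nu}+\big(N-2-(N+1)\mu\big)A_\mu A_\nu .
\end{equation}
This proves result 2.

\section{Vacuum Solutions}
Now let $N=4$, $p=1$, and impose (\ref{a4}). The density $R$ is parallel, so it vanishes nowhere or everywhere. If it vanishes nowhere, $|R|\g_{\mu\nu}$ is a parallel Einstein metric and $F=0$. This is Weyl's classical choice of gauge. A non-closed vacuum therefore has $R_{(\mu\nu)}=0$. By (\ref{a3}), with $\delta=D\cdot A$, this is
\begin{equation}\label{e1}
\Ric_{\mu\nu}=2D_{(\mu}A_{\nu)}-2A_\mu A_\nu+(\delta+2|A|^2)g_{\mu\nu}.
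\end{equation}
We recall a known consequence (see \cite{C}). The Einstein tensor of $g$ is $2D_{(\mu}A_{\nu)}-2A_\mu A_\nu-(2\delta+|A|^2)g_{\mu\nu}$, and its divergence is
\[
D^\mu F_{\mu\nu}+2\big(\Ric_{\mu\nu}A^\mu-2A^\mu D_{(\mu}A_{\nu)}-\delta A_\nu\big).
\]
The bracket vanishes by (\ref{e1}), so
\begin{equation}\label{e2}
d{*F}=0 .
\end{equation}

By result 1 there are at most six Killing vectors. Six are excluded by result 2, since (\ref{d4}) has nonzero trace. Suppose that there are five. By (\ref{c1}) and (\ref{c4}), the possibilities at a regular point are
\[
\begin{array}{llll}
\text{I} & F\text{ null} & \dim\h=2 & \text{no solution}\\
\text{II} & F\text{ null} & \dim\h=1 & \text{no solution}\\
\text{III}\quad & F\text{ not null}\quad & \dim\h=1\quad & \text{the solutions (\ref{vac}).}
\end{array}
\]
In each case (c) applies, and we use an invariant gauge. We now justify the last column.

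\begin{itemize}
\item[I.] {\bf $F$ null, $\dim\h=2$}

The nearby orbits are the level sets of a function $u$, and $\h=\n$ at all nearby points. The covectors annihilated by $\n$ form a line, so $A=\varphi\,du$. The function $\varphi$ is invariant and hence depends only on $u$. Then $F=0$, a contradiction.

\item[II.] {\bf $F$ null, $\dim\h=1$}

The orbit is open and $\h$ is generated by a null rotation. The connection and curvature of such a space are computed in the Appendix, where (\ref{e1}) is shown to imply $F=0$.

\item[III.] {\bf $F$ not null, $\dim\h=1$}

The orbit is open. The generator of $\h$ commutes with $F$ and annihilates $A^\sharp\ne0$, so it is a pure boost or a pure rotation. Its kernel $\Sigma_1$ contains $A^\sharp$. The planes $\Sigma_1$ and $\Sigma_2=\Sigma_1^\perp$ extend to invariant distributions, with metrics $g_1,g_2$ and area forms $\omega_1,\omega_2$. The forms $F$ and $*F$ are independent constant combinations of $\omega_1$ and $\omega_2$. So $dF=0$ and (\ref{e2}) give $d\omega_1=d\omega_2=0$.

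The second fundamental tensor $\Sigma_1\times\Sigma_1\to\Sigma_2$ vanishes by $\h$-invariance. That of $\Sigma_2$ has the form $g_2\otimes U+\omega_2\otimes U'$ with $U,U'\in\Sigma_1$. Since $\omega_1$ is closed, $\Sigma_2$ is integrable and $U'=0$. Since $\omega_2$ is closed, the mean curvature $U$ vanishes. Hence $g$ is locally a product of two surfaces, with constant curvatures $K_1$ and $K_2$.

By invariance $D_XA=0$ for $X\in\Sigma_2$. So $A$ is a one-form of constant length on the first surface, and $DA=\gamma\otimes{\star A}$, where $\star$ is the Hodge operator of that surface and $\gamma$ is invariant. If $A$ were not null, evaluating (\ref{e1}) on $A^\sharp$ and $(\star A)^\sharp$ would give $\gamma(A^\sharp)=0$. Then $DA$ would be symmetric and $F=0$.

Thus $A$ is null, and $g_1=2AB$ for a second invariant null form $B$. With constants $\kappa'$ and $\kappa$,
\[
DA=(\kappa'A+\kappa B)\otimes A,\qquad DB=-(\kappa'A+\kappa B)\otimes B,\qquad \delta=\kappa .
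\]
Eq.~(\ref{e1}) is now equivalent to
\[
\kappa'=1,\qquad K_1=2\kappa,\qquad K_2=\kappa .
\]
It follows that $dA=\kappa B\wedge A$ and $dB=B\wedge A$. In particular $\kappa\ne0$. The form $\kappa B-A$ is closed, so it equals $dv/v$ for some local function $v>0$. Then $A/v$ is closed, so $A=\kappa v\,du$ and
\[
g_1=2AB=2\,du\,dv+2\kappa v^2du^2 .
\]
Rescaling $g$ and $u$ by $|\kappa|$ gives (\ref{vac}).
\end{itemize}

Conversely, (\ref{vac}) can be checked directly. It has
\[
\Ric=2\kappa g_1+\kappa g_\kappa,\qquad A^\sharp=\kappa v\del_v,\qquad \delta=\kappa,\qquad |A|^2=0,\qquad \mathcal L_{A^\sharp}g=\kappa g_1+2A\otimes A .
\]
So (\ref{e1}) holds, while $F=\kappa\,dv\wedge du\ne0$. The Killing vectors are $\del_u$, $u\del_u-v\del_v$ and the three motions of $g_\kappa$. The two solutions are inequivalent, because these motions form $\so(3)$ for $\kappa=1$ and $\so(1,2)$ for $\kappa=-1$. This proves result 3.

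\section{Concluding Remarks}
\begin{itemize}
\item[1-] In Lorentzian signature, $b_N+4$ Killing vectors force $\hat R_{\mu\nu}=0$. This is $2N-5$ fewer than in \cite{AA2}. By (\ref{d4}) the number cannot be lowered even among Einstein--Weyl spaces. For $N=4$ it is seven instead of ten, and with the vacuum equations it is six.

\item[2-] A vacuum with at least eight Killing vectors has constant curvature. Indeed, it is locally Einstein by result 3, and a four-dimensional Lorentzian conformal structure with more than seven conformal Killing fields is conformally flat \cite{DT}. Seven are not enough: the plane wave $2\,du\,dv+(x^2-y^2)du^2+dx^2+dy^2$, with $A=0$, has six isometries and a homothety.

\item[3-] The solution (\ref{vac}) with $\kappa=1$ is $dS_2\times S^2$ with curvatures in the ratio $2:1$. It is spherically symmetric and not closed. So Birkhoff's theorem does not extend to the branch $R=0$ of (\ref{a4}).

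\item[4-] The Robertson--Walker models of \cite{AA2} are closed, in agreement with result 3, and should be read in the gauge $A=0$ (compare \cite{BDES}). They have $A=-\frac34\,d\ln a$ and $\dot a^2=\Lambda\sqrt a-16k$, so the parallel metric is $a^{-3/2}g$. Its scale factor $\tilde a=a^{1/4}$ and proper time $d\tau=a^{-3/4}dt$ satisfy
\[
\Big(\frac{d\tilde a}{d\tau}\Big)^2=\frac\Lambda{16}\,\tilde a^2-k .
\]
This is the vacuum Friedmann equation. The power law $a\propto t^{4/3}$ is therefore de Sitter space in another gauge, and the open models with $\Lambda\ne0$ are the open slicings of de Sitter and anti-de Sitter space.

\item[5-] Our classifications are local. We have not classified the extremal geometries for $p\ne1$, nor the Lorentzian ones with non-null $F$ for $N=3,5$. The sharp bound of result 1 holds in these cases too.
\end{itemize}

\appendix
\section{Null Rotation Isotropy}
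Let $N=4$, let the orbit be open, and let $\h$ be generated by $\ell\wedge y$, with $y$ a unit vector orthogonal to the null vector $\ell$. We show that (\ref{e1}) implies $F=0$.

Take a local frame $(\ell,e,y,n)$ with dual coframe $(\nu,\epsilon,\eta,\lambda)$ and $g=2\lambda\nu+\epsilon^2+\eta^2$. The kernel of the isotropy is $\langle\ell,e\rangle$, and we choose $\ell$ and $e$ to be invariant fields. No relation between $e$ and $F$ is assumed here. Invariance of $A$ gives $A=r\lambda+s\epsilon$ with $r,s$ constant.

The endomorphisms commuting with $\ell\wedge y$ are spanned by
\[
\nu\,\ell+\eta\,y+\lambda\,n,\qquad \lambda\,y-\eta\,\ell,\qquad \lambda\,\ell,\qquad \epsilon\,\ell,\qquad \lambda\,e,\qquad \epsilon\,e .
\]
Both $D\ell$ and $De$ are constant combinations of these. Imposing $Dg=0$, we get
\[
\begin{aligned}
D\ell&=\beta\,\ell+\lambda(a\,y-h\,e),\qquad & De&=\gamma\,\ell+\rho\,y+h\lambda\,n,\\
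Dy&=\pi\,\ell-\rho\,e-a\lambda\,n, & Dn&=-\beta\,n-\gamma\,e-\pi\,y .
\end{aligned}
\]
Here $\pi$ is a one-form, and with constant coefficients
\[
\beta=\beta_1\lambda+\beta_2\epsilon-a\eta,\qquad \rho=h\eta+k\lambda,\qquad
\gamma=h\nu-k\eta+\gamma_1\lambda+\gamma_2\epsilon .
\]
The absence of torsion gives
\begin{equation}\label{A1}
\begin{aligned}
d\lambda&=\lambda\wedge\big(2a\eta-(h+\beta_2)\epsilon\big),\qquad & d\epsilon&=\lambda\wedge(2k\eta-\gamma_2\epsilon),\\
d\eta&=a\,\nu\wedge\lambda+\epsilon\wedge\rho-\lambda\wedge\pi, & d\nu&=\nu\wedge\beta+\epsilon\wedge\gamma+\eta\wedge\pi .
\end{aligned}
\end{equation}
From $d^2\lambda=0$ we obtain $ah=0$. The curvature $\Omega=D^2$ then satisfies, for some constant $C$,
\begin{equation}\label{A2}
\Omega\ell=\lambda\wedge\Big[(a^2+h^2)(\nu\,\ell+\eta\,y)+h^2\epsilon\,e+\big((2a\beta_1+2k\beta_2-hk)\eta+C\epsilon\big)\ell\Big].
\end{equation}
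Hence $\Ric(\ell,n)=-2a^2-3h^2$. We also have $D\cdot\ell=0$, $D\cdot e=3h$ and $D_ee=\gamma_2\ell$, so
\[
\Ric(e,e)=D\cdot(D_ee)-e(D\cdot e)-\tr\big((De)^2\big)=-3h^2 .
\]
Since $\delta=3hs$ and $|A|^2=s^2$, the $(e,e)$ and $(\ell,n)$ components of (\ref{e1}) are
\[
-3h^2=3hs,\qquad -2a^2-3h^2=5hs+2s^2 .
\]
Together they give $a^2+(h+s)^2=0$, that is,
\begin{equation}\label{A3}
a=0,\qquad s=-h .
\end{equation}
Now $d^2\epsilon=0$ reads
\begin{equation}\label{A4}
k(2h+\beta_2)=0 .
\end{equation}

The $y$-component of $\Omega e$ is $d\rho+h\lambda\wedge\pi$, which equals $h^2\epsilon\wedge\eta$ by (\ref{A1}) and (\ref{A4}). The $\ell$-component is $d\gamma-\rho\wedge\pi-\gamma\wedge\beta$. In it the terms containing $\pi$ cancel, and the only remaining term containing $\nu$ is $h^2\epsilon\wedge\nu$. Therefore $\Ric(e,n)=0$. The $(e,n)$ component of (\ref{e1}) is then $0=r(\beta_2-h)+s\gamma_2-2rs$, or by (\ref{A3})
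\begin{equation}\label{A5}
r(h+\beta_2)+s\gamma_2=0 .
\end{equation}

Invariance under $\ell\wedge y$ requires $\Ric(y,n)=0$. On the other hand, the symmetries of the curvature and (\ref{A2}) give
\[
\Ric(y,n)=g(\Omega(y,n)\ell,n)-g(\Omega(e,n)e,y)=-k(2\beta_2-h).
\]
With (\ref{A4}) this yields $hk=0$, and so $sk=0$. Finally, by (\ref{A1}) and (\ref{A5}),
\[
F=r\,d\lambda+s\,d\epsilon=\lambda\wedge\big(2sk\,\eta-[r(h+\beta_2)+s\gamma_2]\,\epsilon\big)=0 .
\]

\end{document}
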